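\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\rsphere}{{\mathbb C_\infty}}
\newcommand{\bd}{\partial}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mconj}{Makienko's Conjecture}

\begin{document}

\title[Three Fatou Components and Indecomposability]{A short proof that counterexamples to Makienko's conjecture have indecomposable Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Makienko's conjecture, Julia set, buried point, indecomposable continuum, Lakes of Wada}

\subjclass[2020]{Primary: 37F20; Secondary: 54F15}

\begin{abstract}
  Curry, Mayer, Meddaugh, and Rogers proved that if the Julia set of a rational function has no buried points, and no Fatou component is completely invariant under the second iterate, then the Julia set is an indecomposable continuum.
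  We give a short proof from textbook facts.
  The dynamics yields three Fatou components whose boundaries share an open piece of the Julia set, and a winding number argument then rules out proper subcontinua with interior.
  Neither Sullivan's theorem on wandering domains nor any structure theory of continua is needed.
\end{abstract}


\maketitle

\section{Introduction}

Throughout, $R$ is a rational function of degree at least two on the Riemann sphere $\rsphere$.
Its \emph{Fatou set} $F(R)$ is the largest open set on which the iterates $R^n$ form a normal family, and its \emph{Julia set} is $J(R)=\rsphere\setminus F(R)$.
Neither set changes when $R$ is replaced by an iterate.
The components of $F(R)$ are the \emph{Fatou components}, and a set $X$ with $R^{-1}(X)=X$ is \emph{completely invariant} under $R$.

The \emph{buried points} of $J(R)$ are those lying on the boundary of no Fatou component.
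They do occur, as McMullen \cite{McMullen} showed.
On the other hand, a Fatou component that is completely invariant under $R^2$ has all of $J(R)$ as its boundary, and so leaves no point buried.
Makienko proposed that this is the only obstruction (see \cite{EL,Eremenko}).

\begin{mconj}
  If $J(R)$ has no buried points, then some Fatou component is completely invariant under $R^2$.
\end{mconj}

Morosawa \cite{Morosawa97,Morosawa00} verified the conjecture for hyperbolic and subhyperbolic maps, and Qiao \cite{Qiao} for Julia sets that are disconnected or locally connected.
Sun and Yang \cite{SY} showed that a counterexample of degree at least three with exactly two critical points would have a Lakes of Wada continuum as its Julia set.
Childers, Mayer, Tuncali, and Tymchatyn \cite{CMTT} showed that this continuum would be \emph{indecomposable}, that is, not a union of two proper subcontinua.
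The general result is due to Curry, Mayer, Meddaugh, and Rogers.

\begin{thma}[\cite{CMMR}]
  Suppose that no point of $J(R)$ is buried and that no Fatou component is completely invariant under $R^2$.
  Then $J(R)$ is an indecomposable continuum.
\end{thma}

Their proof is the only earlier one we know.
It takes the connectedness of $J(R)$ from \cite{Qiao} and a periodic Fatou component from Sullivan's theorem.
A lifting argument shows that $J(R)$ is irreducible about a finite set.
Kuratowski's decomposition of the common boundary of two regions \cite{Kur28} then produces an indecomposable subcontinuum with interior, and a theorem of \cite{CMTT} identifies that subcontinuum with $J(R)$.

The proof given here needs none of these five ingredients.
It works with three Fatou components where \cite{CMMR} works with two.
One more pullback supplies the third, and the topology then reduces to taking the median of three branches of an argument.

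Several ideas are borrowed.
Lemma~\ref{lem:full}, and the use of a preimage component whose boundary has interior in $J(R)$, come from \cite{CMMR}, which relies on \cite{CMR} for the latter.
Continua with interior are pulled back, for another purpose, in \cite{Curry}.
Theorem~\ref{thm:plane} is a local relative of Kuratowski's theorem that a common boundary of three regions is an indecomposable continuum or a union of two such continua \cite{Kur24,Kur28}; see also \cite{Burgess}.
Detecting separation by continuous arguments is the method of Borsuk and Eilenberg \cite{Eilenberg}.
We prove what we need of all of these.

\section{Main Result}

Write $J=J(R)$.
For subsets of $J$, the words \emph{open} and \emph{interior} refer to the topology of $J$.
We use the following standard facts (see \cite{Beardon,Milnor}), both for $R$ and for its iterates.
\begin{enumerate}
  \item\label{f:basic} $R$ is an open map, and $J$ is compact, infinite, and completely invariant.
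  \item\label{f:exact} If $O\subset J$ is non-empty and open, then $R^n(O)=J$ for all large $n$.
  \item\label{f:fatou} If $V$ is a Fatou component, then so is $R(V)$, and $\bd R(V)=R(\bd V)$.
  The set $R^{-1}(V)$ is a finite union of Fatou components.
  \item\label{f:finite} The preimage of a continuum under $R$ has finitely many components.
  \item\label{f:boundary} Each component of the complement of a continuum in $\rsphere$ has connected boundary.
\end{enumerate}
We also use Baire's theorem: if a non-empty open subset of $J$ is a countable union of relatively closed sets, then one of them has non-empty interior.

In Subsection~\ref{part1} the dynamics produces three Fatou components and, if $J$ contains a proper subcontinuum with interior, three continua.
In Subsection~\ref{part2} we show that the resulting configuration cannot lie in the sphere.

\subsection{Three Components and Three Continua}\label{part1}

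\begin{lem}\label{lem:full}
  If $J$ has no buried points, then $\bd U=J$ for some Fatou component $U$.
\end{lem}

\begin{proof}
  The boundaries of the countably many Fatou components cover $J$, so one of them has non-empty interior.
  By \eqref{f:exact} and \eqref{f:fatou}, a forward image of that component has boundary $J$.
\end{proof}

\begin{thm}[Three Components]\label{thm:three}
  Let $U$ be a Fatou component with $\bd U=J$ that is not completely invariant under $R^2$.
  Then some non-empty open set $O\subset J$ lies in the boundaries of three distinct Fatou components.
\end{thm}

\begin{proof}
  The components $U$, $R(U)$, and $R^2(U)$ all have boundary $J$, so we are done if they are distinct.
  Otherwise, put $S=R^2$ and $W=S(U)$; then $S(W)=W$.
  There is a Fatou component $V\ne W$ with $S(V)=W$: take $V=U$ if $U\neq W$, and use $S^{-1}(U)\ne U$ if $U=W$.

  Choose an open disk $D$ that meets $J$ and contains no critical value of $S$.
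  Since $S(\bd V)=J$, each point of $J\cap D$ is sent into $\bd V$ by one of the finitely many branches of $S^{-1}$ on $D$.
  By Baire's theorem, a single branch sends a non-empty open subset of $J$ into $\bd V$.
  Its image $G\subset\bd V$ is open in $J$, by \eqref{f:basic}.

  Take $n\ge1$ with $S^n(G)=J$, so that $G\cap S^{-n}(G)$ is non-empty and open.
  Because $S^n$ is an open map, this set lies in the closure of $S^{-n}(V)$.
  It is therefore covered by the boundaries of the finitely many components of $S^{-n}(V)$.
  One of these components, $V'$, has a non-empty open set $O\subset G$ in its boundary.
  Thus $O\subset\bd W\cap\bd V\cap\bd V'$.
  Finally, $V'$ is neither $W$ nor $V$, since $S^n$ maps $V'$ to $V$ and maps both $W$ and $V$ to $W$.
\end{proof}

\begin{lem}\label{lem:continua}
  Let $A\subsetneq J$ be a continuum with non-empty interior, and let $O\subset J$ be non-empty and open.
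  Then there are continua $A_1,A_2,A_3\subset J$ and non-empty open sets $O_1,O_2,O_3\subset O$ such that
  \[ O_k\subset A_k \qquad\text{and}\qquad O_j\cap A_k=\emptyset\quad(j\ne k). \]
\end{lem}

\begin{proof}
  Start with $O_1=O_2=O_3=O$, and carry out the following step for $k=1,2,3$ in turn.
  Choose $n$ such that $R^n(O_j)=J$ for all three $j$.
  The non-empty open set $O_k\cap R^{-n}(\Int A)$ is covered by the finitely many components of $R^{-n}(A)$.
  Let $A_k$ be a component that contains a non-empty open subset of $O_k$, and replace $O_k$ by that subset.
  For $j\ne k$, replace $O_j$ by $O_j\setminus A_k$, which is non-empty because $R^n(O_j)=J$ while $R^n(A_k)\subset A\ne J$.
  Later steps only shrink the open sets, so they preserve the relations already obtained.
\end{proof}

\subsection{Applying Winding Numbers}\label{part2}

An \emph{argument} of a function $g:X\to\mathbb C\setminus\{0\}$ is a continuous function $\theta:X\to\mathbb R$ with $g=|g|e^{2\pi i\theta}$.
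On a connected set, two arguments of the same function differ by an integer constant.
The next lemma is classical \cite{Eilenberg}.

\begin{lem}\label{lem:arg}
  Let $X\subset\mathbb C$ be compact.
  \begin{enumerate}
    \item[(a)] If $p$ is in the unbounded component of $\mathbb C\setminus X$, then $z-p$ has an argument on $X$.
    \item[(b)] If $p$ and $q$ are in different bounded components of $\mathbb C\setminus X$, and $m,n$ are integers such that $g(z)=(z-p)^m(z-q)^n$ has an argument on $X$, then $m=n=0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Join $p$ to $\infty$ by an arc that misses $X$.
  The complement of the arc is simply connected, so $z-p$ has a logarithm there.

  (b) Let $P$ be the component containing $p$.
  By Tietze's theorem, the argument extends from $\bd P\subset X$ to a continuous function $\theta:\overline P\to\mathbb R$.
  The map equal to $e^{2\pi i\theta}$ on $\overline P$ and to $g/|g|$ elsewhere is continuous from $\mathbb C\setminus\{q\}$ to the unit circle.
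  Its degree on the circle $|z-q|=r$ is $n$ for small $r$ and $m+n$ for large $r$.
  Hence $m=0$, and by symmetry $n=0$.
\end{proof}

\begin{thm}\label{thm:plane}
  Let $X\subset\rsphere$ be compact, and let $U_1,U_2,U_3$ be distinct components of $\rsphere\setminus X$.
  Let $Q_1,Q_2,Q_3$ be open disks, each of which meets all three $U_i$.
  Then there are no continua $A_1,A_2,A_3\subset X$ such that
  \[ X\cap Q_k\subset A_k \qquad\text{and}\qquad Q_j\cap A_k=\emptyset\quad(j\ne k). \]
\end{thm}

\begin{proof}
  Suppose that there are.
  We may assume $\infty\in U_3$.
  Pick $p\in U_1$ and $q\in U_2$.
  The connected set $Q_k\cup U_1\cup U_2\cup U_3$ contains $p$, $q$, and $\infty$, and it misses $X\setminus Q_k$.
  By Lemma~\ref{lem:arg}(a), $z-p$ and $z-q$ have arguments $\alpha_k$ and $\beta_k$ on $X\setminus Q_k$.
  For integers $m$ and $n$, then, $\theta_k=m\alpha_k+n\beta_k$ is an argument of $g(z)=(z-p)^m(z-q)^n$ on $X\setminus Q_k$.

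  On the continuum $A_k$, both functions $\theta_j$ with $j\ne k$ are defined.
  So there are integers $c_1,c_2,c_3$ with
  \[ \theta_2-\theta_3=c_1\text{ on }A_1,\qquad
     \theta_3-\theta_1=c_2\text{ on }A_2,\qquad
     \theta_1-\theta_2=c_3\text{ on }A_3. \]
  The sum $c_1+c_2+c_3$ is a linear form in $(m,n)$ with integer coefficients, so we can fix $(m,n)\ne(0,0)$ for which it vanishes.
  Replace $\theta_1$ by $\theta_1+c_2$ and $\theta_2$ by $\theta_2-c_1$.
  All three differences are now zero: on each $A_k$, the two functions $\theta_j$ with $j\ne k$ agree.

  The closed sets $A_1$, $A_2$, $A_3$, and $Y=X\setminus(Q_1\cup Q_2\cup Q_3)$ cover $X$.
  Define $\theta$ on $A_k$ to be the common value of those two functions, and on $Y$ to be the median of $\theta_1,\theta_2,\theta_3$.
  The definitions are consistent, because a point in two of the four sets lies in $Y$, and when two of three numbers agree, their common value is the median.
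  Since $\theta$ is continuous on each of the four closed sets, it is continuous on $X$.
  At each point it equals one of the $\theta_k$.
  So $\theta$ is an argument of $g$ on $X$, contrary to Lemma~\ref{lem:arg}(b).
\end{proof}

\begin{cor}\label{cor:main}
  Suppose that no point of $J$ is buried and that no Fatou component is completely invariant under $R^2$.
  Then $J$ is an indecomposable continuum.
\end{cor}

\begin{proof}
  Take $U$ from Lemma~\ref{lem:full}.
  Theorem~\ref{thm:three} gives distinct Fatou components $U_1,U_2,U_3$ and a non-empty open set $O\subset\bd U_1\cap\bd U_2\cap\bd U_3$.

  We claim that every continuum $A\subset J$ with non-empty interior equals $J$.
  If not, take $A_k$ and $O_k$ from Lemma~\ref{lem:continua}, and let $Q_k$ be a disk centered at a point of $O_k$, small enough that $J\cap Q_k\subset O_k$.
  Each $Q_k$ meets all three $U_i$, and we have a contradiction to Theorem~\ref{thm:plane} with $X=J$.

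  Now choose $i$ with $U_i\ne U$.
  Then $U_i$ is a component of the complement of the continuum $\overline U=U\cup J$, so $\bd U_i$ is a continuum by \eqref{f:boundary}.
  It contains $O$, and hence equals $J$ by the claim.
  Thus $J$ is a continuum.
  If $J=A\cup B$ for subcontinua $A$ and $B$ with $B\ne J$, then $A$ contains the non-empty open set $J\setminus B$, and the claim gives $A=J$.
\end{proof}

\section{Conclusions}

The proof of Corollary~\ref{cor:main} requires only one Fatou component that has boundary $J$ and is not completely invariant under $R^2$.
It therefore applies equally to the form of the conjecture stated in \cite{Eremenko}.
It also shows that $U_1$, $U_2$, and $U_3$ all have boundary $J$, so that $J$ is a Lakes of Wada continuum.

Two components would not have been enough, as the decomposable Julia set of $z\mapsto z^2$ shows.
In Theorem~\ref{thm:plane}, the third component is what provides two integers $m,n$ with which to satisfy one linear equation.

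We have not decided whether a counterexample exists, nor the related question, going back to \cite{MR}, of whether a Julia set of a rational function can be indecomposable.
By Lemma~\ref{lem:full} and Theorem~\ref{thm:three}, Makienko's conjecture would follow from a negative answer to the following.

\begin{ques}
  Can the boundaries of three distinct Fatou components of a rational function share a non-empty open subset of the Julia set?
\end{ques}

\end{document}
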